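\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,mathtools,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\uC}{\underline{\mathscr{C}}}
\newcommand{\oC}{\overline{\mathscr{C}}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\hD}{\widehat{\mathscr{D}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\hr}{\hat{\mathfrak{r}}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\op}{\mathrm{op}}
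\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}

\begin{document}

\title{Auslander--Reiten--Serre duality without finiteness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sC$ be a Krull--Schmidt extriangulated category over an arbitrary commutative ring. We prove that $\sC$ has an Auslander--Reiten--Serre duality if and only if it has almost split extensions and its two stable categories have preduals. We also prove that its stable category is a dualizing variety if and only if $\sC$ has such a duality, enough projectives and enough injectives. These statements extend the main theorem of Iyama, Nakaoka and Palu to categories which are not assumed to be Ext-finite or to have enough projectives or injectives. Moreover, the duality alone makes both stable categories into $\tau$-categories. Finally we answer their question on extriangulated structures on $\tau$-categories. The answer is negative in general, and positive over a perfect field when the residue algebras are finite dimensional.
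\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Almost split sequences are usually obtained from a duality between morphisms and extensions, and under finiteness assumptions the duality can be recovered from them. This was shown for exact and abelian categories in \cite{GR,LZ,LNP} and for triangulated categories in \cite{RV}. Iyama, Nakaoka and Palu unified these results in the setting of extriangulated categories \cite{NP}. Their main theorem \cite[Theorem 0.1]{INP} concerns an Ext-finite extriangulated category $\sC$ over a field, with stable category $\uC$ and costable category $\oC$, and has two parts.
\begin{enumerate}[$\bullet$]
\item If $\sC$ is Krull--Schmidt, then almost split extensions exist precisely when an Auslander--Reiten--Serre (ARS) duality does.
\item If $\sC$ has enough projectives and injectives, and $\uC$ and $\oC$ are idempotent complete, then an ARS duality exists precisely when $\uC$ is a dualizing variety.
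\end{enumerate}
The furthest extension of the first part known to us is due to Liu and Niu \cite[Section 4]{LN}. They treat extension-closed subcategories of triangulated categories over a commutative ring, assuming that the Hom-modules are reflexive. The recent study of ARS duality by He and Pan \cite{HP} assumes Ext-finiteness over an artinian ring. The second part goes back to \cite{AR}, and its version for exact categories \cite[Theorem A.9]{E} also presupposes enough projectives and injectives.

The aim of this paper is to determine what is true without these assumptions. Let $R$ be any commutative ring, $J$ an injective cogenerator of $\Mod R$, and $\Dd=\Hom_R(-,J)$. A \emph{predual} of an $R$-linear category $\sD$ is a bimodule $M$ with $\sD(X,Y)\simeq\Dd M(Y,X)$ (Definition \ref{def:predual}). Every Hom-reflexive category has one, and so does every inverse limit of a tower of Hom-reflexive quotients. Our main result is the following.

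\begin{theorem}[Theorems \ref{thm:A} and \ref{thm:B}]\label{intro:main}
Let $\sC$ be an $R$-linear Krull--Schmidt extriangulated category.
\begin{enumerate}[\rm(1)]
\item $\sC$ has an ARS duality if and only if it has almost split extensions and both $\uC$ and $\oC$ have preduals.
\item $\uC$ (resp.\ $\oC$) is a dualizing $R$-variety if and only if $\sC$ has an ARS duality, enough projectives and enough injectives. In this case all the modules $\E(A,B)$ are reflexive.
\end{enumerate}
\end{theorem}

In (1), the existence of preduals is necessary as well as sufficient. It is automatic in the settings of \cite{INP,LN} (Corollary \ref{cor:A}), and it also holds for categories which are not Hom-reflexive over any base ring (Example \ref{ex:quantum}). Almost split extensions alone do not give a duality, even if one of the two preduals exists (Example \ref{ex:VW}). In (2), Ext-finiteness over a field and the existence of enough projectives and injectives have become conclusions. We prove versions of both parts in which only $\uC$ and $\oC$ are Krull--Schmidt, so that \cite[Theorems 3.6 and 4.4]{INP} are contained in full. The key point is that cyclic submodules of a predual are always reflexive (Proposition \ref{prop:cyclic}). This is an abstract form of Auslander's defect formula \cite{A}.

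The stable categories are $\tau$-categories in the sense of \cite{I} when $\sC$ has enough projectives and injectives, sink morphisms and source morphisms \cite[Theorem 0.3]{INP}. An ARS duality can replace all four conditions.

\begin{theorem}[Theorem \ref{thm:C}]\label{intro:tau}
If a Krull--Schmidt extriangulated category $\sC$ has an ARS duality, then $\uC$ and $\oC$ are $\tau$-categories.
\end{theorem}

This strengthens \cite[Theorem 0.3]{INP} for Ext-finite categories, where only almost split extensions are now needed. It does not contain that theorem in general, and almost split extensions do not always suffice (Example \ref{ex:Cohn}).

In the opposite direction, \cite[Problem 8.7]{INP} asks whether every $\tau$-category has an extriangulated structure whose projective and injective objects are the $\tau$-projective and $\tau$-injective ones. We call such a structure \emph{compatible}. It exists for strict $\tau$-categories \cite[Theorem 8.3]{INP}, and related triangulated structures on categories with finitely many indecomposables were constructed in \cite{Am,H,M}. We obtain the following answer.

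\begin{theorem}[Theorem \ref{thm:D}]\label{intro:lift}
\begin{enumerate}[\rm(1)]
\item Let $\sD$ be a $k$-linear $\tau$-category over a perfect field $k$ such that $\sD/\rad\sD$ is Hom-finite. Then $\sD$ has a compatible extriangulated structure.
\item For an odd prime $p$, the $\tau$-category $\proj\mathbb{Z}/p^2$ has no compatible extriangulated structure.
\end{enumerate}
\end{theorem}

We do not decide whether (1) holds over imperfect fields.

Sections \ref{sec:prelim} and \ref{sec:as} contain the facts we need on preduals and almost split extensions. The two parts of Theorem \ref{intro:main} are proved in Sections \ref{sec:ARS} and \ref{sec:dualizing}. Theorems \ref{intro:tau} and \ref{intro:lift} are proved in Sections \ref{sec:tau} and \ref{sec:lift}. The examples are collected in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

All categories are additive and essentially small. We fix $R$, $J$ and $\Dd$ as above, with $J=R$ when $R$ is a field. Until the end of Section \ref{sec:tau}, categories and functors are $R$-linear. A \emph{$\sD$-module} is a contravariant functor $\sD\to\Mod R$.

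\subsection{Extriangulated categories and defects}

Let $(\sC,\E,\mathfrak{s})$ be an extriangulated category with $\E$ bilinear over $R$. We use the axioms and the notation of \cite[Section 1]{INP}, and write $a\delta c$ for $\E(c,a)(\delta)$. Let $\mathcal{P}$ and $\mathcal{I}$ be the ideals of morphisms $f$ with $\E(f,-)=0$ and $\E(-,f)=0$ respectively. Then $\uC=\sC/\mathcal{P}$ and $\oC=\sC/\mathcal{I}$, and $\E$ is a functor on $\uC^\op\times\oC$. The following facts and their duals will be used freely.

\begin{fact}[{\cite[2.16, 3.6, 3.7, 3.12, 3.16]{NP}}]\label{fact}
Let $A\xrightarrow{x}B\xrightarrow{y}C$ realize $\delta\in\E(C,A)$.
\begin{enumerate}[\rm(1)]
\item The following sequence is exact:
\[\sC(-,A)\to\sC(-,B)\to\sC(-,C)\xrightarrow{\delta\circ-}\E(-,A)\to\E(-,B)\to\E(-,C).\]
\item Deflations are closed under composition, and $[y\ f]$ is a deflation for each $f\colon W\to C$.
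\item If $(a,b,c)$ is a morphism of $\mathfrak{s}$-triangles and $a,c$ are invertible, then so is $b$.
\item If $a$ is an automorphism of $A$, then $(xa^{-1},y)$ realizes $a\delta$.
\end{enumerate}
\end{fact}

The \emph{defects} of $\delta$ are $\delta^*=\delta\,\sC(-,C)\subseteq\E(-,A)$ and $\delta_*=\sC(A,-)\,\delta\subseteq\E(C,-)$. By (1) and its dual, they have presentations
\begin{equation}\label{eq:defect}
\uC(-,B)\to\uC(-,C)\to\delta^*\to0,\qquad \oC(B,-)\to\oC(A,-)\to\delta_*\to0.
\end{equation}

\subsection{Reflexive modules and preduals}

An $R$-module $V$ is \emph{reflexive} if the canonical injection $V\to\Dd\Dd V$ is bijective. Reflexive modules are closed under submodules, quotients, finite direct sums and $\Dd$. Over a field they are the finite dimensional spaces. For a submodule $N\subseteq V$, let $N^\perp\subseteq\Dd V$ be its annihilator. Then $\Dd V/N^\perp=\Dd N$, and $N$ is determined by $N^\perp$.

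A bilinear form $U\times V\to J$ is \emph{non-degenerate} (resp.\ \emph{perfect}) if both $U\to\Dd V$ and $V\to\Dd U$ are injective (resp.\ bijective).

\begin{lemma}\label{lem:pairing}
A non-degenerate form $U\times V\to J$ is perfect if and only if $U$ is reflexive, if and only if $V$ is reflexive.
\end{lemma}

\begin{proof}
The map $U\to\Dd V$ is the composite of $U\to\Dd\Dd U$ with the dual of $V\to\Dd U$. So $U$ is reflexive if the form is perfect, and $U\to\Dd V$ is surjective if $U$ is reflexive. In the latter case $V\subseteq\Dd U$ is also reflexive, and we conclude by symmetry.
\end{proof}

\begin{definition}\label{def:predual}
A \emph{predual} of a category $\sD$ is a bilinear functor $M\colon\sD^\op\times\sD\to\Mod R$ with a binatural isomorphism $\sD(X,Y)\simeq\Dd M(Y,X)$.
\end{definition}

We write the actions on $M$ as compositions, regarding $m\in M(Y,X)$ as an arrow from $Y$ to $X$, and denote the pairing by $\langle f,m\rangle$. Binaturality means that $\langle gfh,m\rangle=\langle f,hmg\rangle$.

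\begin{example}\label{ex:predual}
If $\sD$ is \emph{Hom-reflexive}, that is, all $\sD(X,Y)$ are reflexive, then $M(Y,X)=\Dd\sD(X,Y)$ is a predual. More generally, suppose that $\sD=\varprojlim\sD/\mathcal{J}_n$ for a descending chain of ideals with Hom-reflexive quotients. Then $M(Y,X)=\varinjlim\Dd(\sD/\mathcal{J}_n)(X,Y)$ is a predual.
\end{example}

No finiteness is built into Definition \ref{def:predual}, but some is forced by it.

\begin{proposition}\label{prop:cyclic}
Let $M$ be a predual of $\sD$ and let $m\in M(Y,X)$. Then
\[m\sD(Z,Y)\times\sD(X,Z)m\to J,\qquad (mg,hm)\mapsto\langle h,mg\rangle=\langle g,hm\rangle\]
is a perfect form, natural in $Z$. In particular $m\sD(Z,Y)$ and $\sD(X,Z)m$ are reflexive.
\end{proposition}

\begin{proof}
Both expressions equal $\langle1_Z,hmg\rangle$. The first depends on $g$ only through $mg$, and the second depends on $h$ only through $hm$. So the form is well defined, and it is natural by binaturality. A linear map $m\sD(Z,Y)\to J$ extends to $M(Z,X)$, and hence has the form $\langle h,-\rangle$. Thus $\sD(X,Z)m\to\Dd(m\sD(Z,Y))$ is surjective. It is injective because $\langle g,hm\rangle=0$ for all $g$ implies $hm=0$. The other map is bijective by symmetry, and Lemma \ref{lem:pairing} gives the last assertion.
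\end{proof}

\begin{lemma}\label{lem:socle}
Let $M$ be a predual of $\sD$ and suppose that $\Gamma=\End_{\sD}(A)$ is local. Then there is a non-zero $u\in M(A,A)$ such that $uf=0$ for each non-retraction $f\colon Z\to A$, and $gu=0$ for each non-section $g\colon A\to Z$.
\end{lemma}

\begin{proof}
Choose $0\ne m\in M(A,A)$. Since $(\rad\Gamma)m\neq\Gamma m$, Proposition \ref{prop:cyclic} gives $0\ne u\in m\Gamma$ with $\langle\rad\Gamma,u\rangle=0$. If $f$ is a non-retraction, then $\langle h,uf\rangle=\langle fh,u\rangle=0$ for all $h\colon A\to Z$, so $uf=0$. The argument for $g$ is the same.
\end{proof}

\begin{lemma}\label{lem:G}
Let $\sD$ be $\sC$ or $\uC$, and let $M$ be a predual of $\sD$. For $\delta\in\E(X,Z)$ with deflation $y\colon Y\to X$, put $G_\delta(W)=\{m\in M(X,W)\mid my=0\}$.
\begin{enumerate}[\rm(1)]
\item We have $G_\delta(W)^\perp=\{f\in\sD(W,X)\mid\delta f=0\}$.
\item If $\sC$ has a predual, then so do $\uC$ and $\oC$.
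\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying $\Dd$ to the exact sequence $0\to G_\delta(W)\to M(X,W)\to M(Y,W)$, we find $G_\delta(W)^\perp=y\sD(W,Y)$. Now use Fact \ref{fact}(1).

(2) Take $\sD=\sC$, and let $N(X,W)$ be the sum of the $G_\delta(W)$ over all $Z$ and all $\delta\in\E(X,Z)$. By (1), $N(X,W)^\perp=\mathcal{P}(W,X)$. Hence $N$ is the annihilator of the ideal $\mathcal{P}$ under the pairing, so it is a subfunctor of $M$ on which $\mathcal{P}$ acts as zero. Moreover $\Dd N(X,W)=\uC(W,X)$. The case of $\oC$ is dual.
\end{proof}

\section{Stably almost split extensions}\label{sec:as}

We call $\sC$ \emph{stably Krull--Schmidt} if $\uC$ and $\oC$ are Krull--Schmidt. For such categories we need a small variation of \cite[Definitions 2.1 and 3.1]{INP}.

\begin{definition}
A non-zero $\rho\in\E(A,B)$ is \emph{stably almost split} if the following conditions hold.
\begin{itemize}
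\item[(S1)] $g\rho=0$ for each $g\colon B\to X$ which is not a section in $\oC$.
\item[(S2)] $\rho f=0$ for each $f\colon X\to A$ which is not a retraction in $\uC$.
\end{itemize}
We say that $\sC$ \emph{has stably almost split extensions} if every $A$ with $\End_{\uC}(A)$ local, and every $B$ with $\End_{\oC}(B)$ local, occurs in this way.
\end{definition}

The next lemma adapts arguments from \cite[Section 2]{INP}.

\begin{lemma}\label{lem:as}
Let $0\neq\rho\in\E(A,B)$.
\begin{enumerate}[\rm(1)]
\item If {\rm(S1)} holds, then $\End_{\oC}(B)$ is local, and $\rho\in\gamma\,\sC(A,X)$ for each non-zero $\gamma\in\E(X,B)$.
\item If {\rm(S2)} holds, then $\End_{\uC}(A)$ is local, and $\rho\in\sC(X,B)\,\gamma$ for each non-zero $\gamma\in\E(A,X)$.
\item If {\rm(S2)} holds and $\End_{\oC}(B)$ is local, then $\rho$ is stably almost split.
\item Let $\rho$ be stably almost split and let $\eta\in\Dd\E(A,B)$ satisfy $\eta(\rho)\neq0$. Then the following forms are non-degenerate for all $X$:
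\begin{align}
\uC(A,X)\times\E(X,B)&\to J,&(f,\gamma)&\mapsto\eta(\gamma f),\label{eq:form1}\\
\E(A,X)\times\oC(X,B)&\to J,&(\gamma,g)&\mapsto\eta(g\gamma).\label{eq:form2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $\End_{\oC}(B)$ without a left inverse form the annihilator of $\rho$, which is a proper left ideal. So this ring is local. The inflation $x$ of $\gamma$ satisfies $x\gamma=0$, and is therefore not a section in $\oC$. Thus $x\rho=0$, and Fact \ref{fact}(1) applies. (2) is dual.

(3) If $g\rho\neq0$, then $hg\rho=\rho$ for some $h$ by (2). So $1-hg$ is not invertible in $\End_{\oC}(B)$. Hence $hg$ is invertible there, and $g$ is a section in $\oC$.

(4) We treat \eqref{eq:form1}, the other form being dual. If $\gamma\ne0$, then $\gamma f=\rho$ for some $f$ by (1). If $f\notin\mathcal{P}$, then $\gamma'f\neq0$ for some extension $\gamma'$, and $(g\gamma')f=\rho$ for some $g$ by (2).
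\end{proof}

\begin{remark}\label{rem:KS}
Let $\sC$ be Krull--Schmidt. Then it is stably Krull--Schmidt, and an object has local endomorphism ring in $\uC$ if and only if it is isomorphic in $\uC$ to an indecomposable non-projective object $A$ of $\sC$. For such $A$ we have $\mathcal{P}(A,A)\subseteq\rad\End_{\sC}(A)$, so the retractions onto $A$ are the same in $\sC$ and in $\uC$. The dual statements hold too. Thus $\sC$ has stably almost split extensions if and only if it has almost split extensions.
\end{remark}

\begin{lemma}\label{lem:exist}
Let $\sC$ be stably Krull--Schmidt, let $\End_{\oC}(B)$ be local, and let $0\ne\delta\in\E(X,B)$. If $\delta^*$ has reflexive values and $\Dd\delta^*$ is finitely generated, then some $\E(A,B)$ contains a stably almost split extension.
\end{lemma}

\begin{proof}
Put $G=\Dd\delta^*$. By Nakayama's Lemma, there is an indecomposable object $A$ of $\uC$ such that the images of the maps $G(f)$, for all radical morphisms $f\colon W\to A$ of $\uC$, do not generate $G(A)$. Choose a non-zero $\rho\in\Dd G(A)=\delta^*(A)\subseteq\E(A,B)$ which vanishes on these images. Then $\rho f=0$ for all such $f$. This is (S2), and Lemma \ref{lem:as}(3) applies.
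\end{proof}

\section{Auslander--Reiten--Serre duality and preduals}\label{sec:ARS}

\subsection{Definitions and results}

\begin{definition}[{\cite[Definition 3.4]{INP}}]
An \emph{ARS duality} of $\sC$ consists of an equivalence $\tau\colon\uC\to\oC$ and a binatural isomorphism $\uC(A,X)\simeq\Dd\E(X,\tau A)$.
\end{definition}

Writing $X\simeq\tau X'$ in $\oC$, we also obtain a binatural isomorphism $\oC(X,\tau A)\simeq\Dd\E(A,X)$. So $\sC$ has an ARS duality if and only if $\sC^\op$ has one. In view of Remark \ref{rem:KS}, the following result contains Theorem \ref{intro:main}(1).

\begin{theorem}\label{thm:A}
For a stably Krull--Schmidt extriangulated category $\sC$, the following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $\sC$ has an ARS duality.
\item $\uC$ and $\oC$ have preduals, and $\sC$ has stably almost split extensions.
\item $\uC$ and $\oC$ have preduals, and for each extension $\delta$, the $\uC$-module $\delta^*$ and the $\oC^\op$-module $\delta_*$ have reflexive values and finitely presented duals.
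\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:A}
Let $\sC$ be stably Krull--Schmidt, and assume one of the following conditions.
\begin{enumerate}[\rm(a)]
\item $\sC$ has a predual.
\item One of the functors $\uC(-,-)$, $\E(-,-)$, $\oC(-,-)$ has reflexive values.
\end{enumerate}
Then $\sC$ has an ARS duality if and only if it has stably almost split extensions. When this is so in case {\rm(b)}, all three functors have reflexive values.
\end{corollary}

\begin{proof}
In case (a), use Lemma \ref{lem:G}(2). In case (b), suppose that $\sC$ has stably almost split extensions. Applying Lemma \ref{lem:pairing} to \eqref{eq:form1} and \eqref{eq:form2} and taking direct sums, we see that all three functors have reflexive values. So $\uC$ and $\oC$ have preduals by Example \ref{ex:predual}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

The main step concerns a single extension.

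\begin{proposition}\label{prop:local}
Let $\rho\in\E(A,B)$ be stably almost split, and let $\eta\in\Dd\E(A,B)$ satisfy $\eta(\rho)\ne0$. If $\uC$ has a predual, then \eqref{eq:form1} induces an isomorphism $\uC(A,-)\simeq\Dd\E(-,B)$. Dually, if $\oC$ has a predual, then \eqref{eq:form2} induces an isomorphism $\oC(-,B)\simeq\Dd\E(A,-)$.
\end{proposition}

\begin{proof}
Let $M$ be a predual of $\uC$, put $\Gamma=\End_{\uC}(A)$, and fix $X$. For $\gamma\in\E(X,B)$ we write $G_\gamma$ for the module $G_\gamma(A)\subseteq M(X,A)$ of Lemma \ref{lem:G}.

We first show that $G_\gamma$ is reflexive. If $\gamma=0$, then $G_\gamma=0$. Otherwise, choose $f_0$ with $\gamma f_0=\rho$. As $f_0\notin G_\gamma^\perp$, there is $m\in G_\gamma$ with $\langle f_0,m\rangle\neq0$. Clearly $\Gamma m\subseteq G_\gamma$. Let $f\in\uC(A,X)$ lie outside $G_\gamma^\perp$. Then $\gamma f\neq0$, so $\gamma fh=\rho$ for some $h\in\Gamma$ by Lemma \ref{lem:as}(1). Hence $fh-f_0\in G_\gamma^\perp$, and
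\[\langle f,hm\rangle=\langle fh,m\rangle=\langle f_0,m\rangle\neq0.\]
This proves $(\Gamma m)^\perp=G_\gamma^\perp$. So $G_\gamma=\Gamma m$, which is reflexive by Proposition \ref{prop:cyclic}.

For a finite subset $S\subseteq\E(X,B)$, put
\[G_S=\sum_{\gamma\in S}G_\gamma,\qquad E_S=\sum_{\gamma\in S}\End_{\sC}(B)\,\gamma.\]
Then $G_S^\perp=\{f\mid E_Sf=0\}$. Thus \eqref{eq:form1} induces a form between the reflexive module $\uC(A,X)/G_S^\perp=\Dd G_S$ and $E_S$. It is non-degenerate by Lemma \ref{lem:as}(1)(2), and hence perfect.

Now let $\varphi\in\Dd\E(X,B)$. For each $S$, there is a unique $f_S\in\Dd G_S$ which induces $\varphi$ on $E_S$. By uniqueness, $f_T$ restricts to $f_S$ whenever $S\subseteq T$. So the $f_S$ define a linear map $\bigcup_SG_S\to J$. Extend it to an element $f\in\Dd M(X,A)=\uC(A,X)$. Then $\eta(\gamma f)=\varphi(\gamma)$ for all $\gamma$. Thus $\uC(A,X)\to\Dd\E(X,B)$ is surjective, and it is injective by Lemma \ref{lem:as}(4).
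\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1)$\Rightarrow$(2) The functor $M(Y,X)=\E(Y,\tau X)$ is a predual of $\uC\simeq\oC$. Since $\tau$ is an equivalence, Lemma \ref{lem:socle} gives a stably almost split extension in $\E(A,\tau A)$ whenever $\End_{\uC}(A)$ is local. Every object with local endomorphism ring in $\oC$ is isomorphic there to such a $\tau A$.

(1)$\Rightarrow$(3) As $\tau$ is dense, we may assume $\delta\in\E(Y,\tau X)=M(Y,X)$. By Proposition \ref{prop:cyclic}, the functors $\delta^*$ and $\delta_*\circ\tau$ have reflexive values and are dual to each other. Both are finitely presented by \eqref{eq:defect}.

(3)$\Rightarrow$(2) follows from Lemma \ref{lem:exist} and its dual.

(2)$\Rightarrow$(1) Given $A$, choose a decomposition $A\simeq\bigoplus_iA_i$ into indecomposables in $\uC$. Choose stably almost split extensions $\rho_i\in\E(A_i,B_i)$ and $\eta_i\in\Dd\E(A_i,B_i)$ with $\eta_i(\rho_i)\ne0$. Put $\tau A=\bigoplus_iB_i$, and let $\eta_A\in\Dd\E(A,\tau A)$ be the sum of the $\eta_i$ applied to the diagonal components. By Proposition \ref{prop:local}, $\eta_A$ induces isomorphisms
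\begin{equation}\label{eq:two}
\uC(A,-)\simeq\Dd\E(-,\tau A),\qquad\oC(-,\tau A)\simeq\Dd\E(A,-).
\end{equation}
We make $\tau$ into a functor in the usual way \cite{GR,RV,INP}. The isomorphisms \eqref{eq:two} give an $R$-linear bijection $\tau\colon\uC(A,A')\to\oC(\tau A,\tau A')$, characterized by
\[\eta_{A'}(\tau(f)\gamma)=\eta_A(\gamma f)\quad\text{for all }\gamma\in\E(A',\tau A).\]
It preserves identities. For $f'\colon A'\to A''$ and $\gamma\in\E(A'',\tau A)$ we have
\[\eta_{A''}(\tau(f')\tau(f)\gamma)=\eta_{A'}(\tau(f)\gamma f')=\eta_A(\gamma f'f),\]
so it preserves composition. Thus $\tau$ is a fully faithful functor, and its defining formula makes the first isomorphism in \eqref{eq:two} natural in $A$.

Finally, let $B$ be indecomposable in $\oC$, and choose a stably almost split extension in some $\E(A,B)$. By Proposition \ref{prop:local}, $\oC(-,B)\simeq\Dd\E(A,-)\simeq\oC(-,\tau A)$. So $B\simeq\tau A$, and $\tau$ is dense.
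\end{proof}

\section{Dualizing stable categories}\label{sec:dualizing}

\subsection{Definitions and results}

\begin{definition}
A Hom-reflexive Krull--Schmidt category $\sD$ is a \emph{dualizing $R$-variety} if $\Dd$ sends finitely presented $\sD$-modules to finitely presented $\sD^\op$-modules, and conversely.
\end{definition}

Over a field this is the notion used in \cite{AR,INP}. Following \cite{GNP}, we say that $\sC$ \emph{has enough projective morphisms} if each object $A$ is the target of a deflation in $\mathcal{P}$. By the dual of Fact \ref{fact}(1), the deflation of $\omega\in\E(A,K)$ lies in $\mathcal{P}$ if and only if $\omega_*=\E(A,-)$. So the condition says that each $\E(A,-)$ is finitely generated. Having \emph{enough injective morphisms} is defined dually.

\begin{theorem}\label{thm:B}
For a stably Krull--Schmidt extriangulated category $\sC$, the following conditions are equivalent.
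\begin{enumerate}[\rm(1)]
\item $\sC$ has an ARS duality, enough projective morphisms and enough injective morphisms.
\item $\uC$ is a dualizing $R$-variety.
\item $\oC$ is a dualizing $R$-variety.
\end{enumerate}
They imply that $\E$ has reflexive values. If $\sC$ is Krull--Schmidt, they are also equivalent to the following condition.
\begin{enumerate}
\item[\rm(4)] $\sC$ has an ARS duality, enough projectives and enough injectives.
\end{enumerate}
\end{theorem}

Under the assumptions of \cite[Theorem 4.4]{INP}, the stable categories are idempotent complete, and Hom-finite by \cite[Proposition 4.2]{INP}. They are therefore Krull--Schmidt, and that theorem is a special case.

\subsection{Proof of Theorem \ref{thm:B}}

We begin with a minimality argument of a familiar kind; compare \cite[Proposition 6.37]{K}.

\begin{lemma}\label{lem:enough}
If $\sC$ is Krull--Schmidt and has enough projective morphisms, then it has enough projectives.
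\end{lemma}

\begin{proof}
The finitely generated $\sC^\op$-module $\E(A,-)$ has a projective cover $\sC(K,-)\to\E(A,-)$, given by some $\omega\in\E(A,K)$. Let $K\to P\xrightarrow{y}A$ realize $\omega$, so that $y\in\mathcal{P}$. Choose a deflation $y'\colon P'\to P$ in $\mathcal{P}$. Since $yy'$ is a deflation and $y\in\mathcal{P}$, we can write $y=yy's$. By (ET3)$^\op$, there is an endomorphism $(a,y's,1_A)$ of the $\mathfrak{s}$-triangle of $\omega$. Then $a\omega=\omega$, so $a$ is invertible by minimality. Hence $y's$ is invertible by Fact \ref{fact}(3). Thus $1_P\in\mathcal{P}$, and $P$ is projective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1)$\Rightarrow$(2) Let $F$ be the cokernel of $\uC(-,u)$ for a morphism $u\colon U\to X$. Choose a deflation $p\colon P\to X$ in $\mathcal{P}$. Then $[p\ u]$ is the deflation of an extension $\delta$, and $F\simeq\delta^*$ by \eqref{eq:defect}. Thus each finitely presented $\uC$-module is a defect. Dually, so is each finitely presented $\oC^\op$-module. By Theorem \ref{thm:A}(3), all these modules, including the representable ones, have reflexive values and finitely presented duals. Since $\uC\simeq\oC$, this gives (2).

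(2)$\Rightarrow$(1) We show that $\sC$ has stably almost split extensions. Objects $B$ with $\End_{\oC}(B)$ local are covered by Lemma \ref{lem:exist}, since each $\delta^*$ is finitely presented.

Let $\End_{\uC}(A)$ be local. Choose a non-zero $s\in\Dd\End_{\uC}(A)$ which vanishes on the radical. The kernel of
\[\uC(-,A)\to\Dd\uC(A,-),\qquad f\mapsto s(f\circ-)\]
consists of the non-retractions. It is the dual of the cokernel of the dual map, so it is finitely presented by (2). Hence there is a non-retraction $u\colon U\to A$ in $\uC$ through which all non-retractions factor. Let $y$ be the deflation of a non-zero element of some $\E(A,Z)$. It is not a retraction in $\uC$, so neither is the deflation $[y\ u]$. An extension $\theta\in\E(A,Z')$ with deflation $[y\ u]$ is therefore non-zero, and it satisfies (S2) because $\theta u=0$. Decompose $Z'$ into indecomposables in $\oC$. By Lemma \ref{lem:as}(3), any non-zero component of $\theta$ is stably almost split.

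By Corollary \ref{cor:A}, $\sC$ has an ARS duality and $\E$ has reflexive values. Hence the modules
\[\E(-,\tau A)\simeq\Dd\uC(A,-)\quad\text{and}\quad\E(A,\tau-)\simeq\Dd\uC(-,A)\]
are finitely presented. As $\tau$ is an equivalence, all $\E(-,B)$ and $\E(A,-)$ are finitely generated. This proves (1).

The equivalence (1)$\Leftrightarrow$(3) is dual, and (1)$\Leftrightarrow$(4) follows from Lemma \ref{lem:enough} and its dual.
\end{proof}

\section{Stable categories as $\tau$-categories}\label{sec:tau}

\subsection{Reminders on $\tau$-categories}

We follow \cite{I} and \cite[Section 7.1]{INP}. Let $\sD$ be a Krull--Schmidt category with radical $\rr$. A \emph{right $\tau$-sequence} of an indecomposable object $C$ is a complex $A\xrightarrow{x}B\xrightarrow{y}C$ of right minimal morphisms such that
\[\sD(-,A)\to\sD(-,B)\to\rr(-,C)\to0\]
is exact, and such that $A=0$ or $x$ is left almost split. If $A=0$, then $C$ is called \emph{$\tau$-projective}. Left $\tau$-sequences and $\tau$-injective objects are defined dually. One calls $\sD$ a \emph{$\tau$-category} if every indecomposable object has a right and a left $\tau$-sequence.

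In a $\tau$-category, a right $\tau$-sequence with $A\ne0$ is also a left $\tau$-sequence. It is then called a \emph{$\tau$-sequence}, and $C\mapsto\tau C:=A$ is a bijection from the non-$\tau$-projective to the non-$\tau$-injective indecomposables. A $\tau$-category is \emph{strict} if $x$ is monic and $y$ is epic in each $\tau$-sequence. The following results will be needed in the next two sections.

\begin{fact}\label{fact:tau}
Let $\sD$ be a $\tau$-category.
\begin{enumerate}[\rm(1)]
\item (Radical Layers Theorem, \cite[Theorem 4.2]{I}) For each $\tau$-sequence $A\to B\to C$ and $n\ge0$, the sequence $\rr^n(-,A)\to\rr^{n+1}(-,B)\to\rr^{n+2}(-,C)\to0$ is exact. The dual statement also holds.
\item (\cite[7.4]{I}, \cite[Proposition 7.8]{INP}) If $\bigcap_n\rr^n=0$ and each indecomposable object receives a non-zero morphism from a $\tau$-projective object, then $\sD$ is strict.
\item (\cite[Theorem 8.3, Proposition 8.4]{INP}, based on \cite{E}) If $\sD$ is strict, then it has a compatible exact structure whose almost split sequences are the $\tau$-sequences. Its conflations correspond to the projective resolutions $0\to\sD(-,A)\to\sD(-,B)\to\sD(-,C)\to F\to0$ of the finite length modules $F$ which vanish on $\tau$-projective objects. Every such $F$ occurs, and all defects $\delta^*$, $\delta_*$ have finite length.
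\end{enumerate}
\end{fact}

\subsection{Stable categories with an ARS duality}

\begin{theorem}\label{thm:C}
Let $\sC$ be a Krull--Schmidt extriangulated category with an ARS duality. Then $\uC$ and $\oC$ are $\tau$-categories.
\end{theorem}

\begin{proof}
Let $C$ be indecomposable and non-projective. By Theorem \ref{thm:A} and Remark \ref{rem:KS}, there is an almost split sequence $A\xrightarrow{x}B\xrightarrow{y}C$. For each $W$, the sequence $\uC(W,A)\to\uC(W,B)\to\uC(W,C)$ is exact, since it is dual to the exact sequence
\[\E(C,\tau W)\to\E(B,\tau W)\to\E(A,\tau W).\]
The image of $\uC(-,y)$ is $\rad\uC(-,C)$. Since $x$ is a radical morphism, exactness shows that $y$ is right minimal in $\uC$. If $x=0$ in $\uC$, then $0\to B\to C$ is a right $\tau$-sequence in $\uC$. Otherwise $A$ is indecomposable in $\uC$, so the non-zero morphism $x$ is right minimal and remains left almost split there. Then $A\to B\to C$ is a right $\tau$-sequence in $\uC$.

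Thus $\uC$ has right $\tau$-sequences. Dually, $\oC$ has left $\tau$-sequences. The two categories are equivalent, so each has both.
\end{proof}

\section{Extriangulated structures on $\tau$-categories}\label{sec:lift}

\begin{theorem}\label{thm:D}
\begin{enumerate}[\rm(1)]
\item Let $k$ be a perfect field, and let $\sD$ be a $k$-linear $\tau$-category such that $\sD/\rad\sD$ is Hom-finite. Then $\sD$ has a compatible $k$-linear extriangulated structure. If $\sD$ has a predual, then this structure has an ARS duality.
\item Let $p$ be an odd prime. Then $\proj\mathbb{Z}/p^2$ is a $\tau$-category without indecomposable $\tau$-projective objects, but every extriangulated structure on it has $\E=0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:D}(2)}

The obstruction is a sign, as in the known results on triangulations of projective modules \cite{HL}. For $p=2$ there is a triangulated structure \cite{MSS}.

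\begin{proof}
Put $\Lambda=\mathbb{Z}/p^2$. The complex $\Lambda\xrightarrow{p}\Lambda\xrightarrow{p}\Lambda$ is a left and a right $\tau$-sequence. Suppose that $\E\neq0$. By biadditivity, $\Lambda$ acts on both sides of $\E(\Lambda,\Lambda)$ through multiplication by integers. So there is $\delta\in\E(\Lambda,\Lambda)$ of order $p$, and it is almost split. By \cite[Theorem 2.9]{INP}, it is realized by a source morphism followed by a sink morphism. We may thus take the realization to be $\Lambda\xrightarrow{p}\Lambda\xrightarrow{up}\Lambda$ with $u$ a unit.

Apply (ET4) to two copies of this conflation. We obtain morphisms $h',d\colon\Lambda\to E$ and $e\colon E\to\Lambda$, and $\delta''\in\E(E,\Lambda)$, such that $(d,e)$ realizes $up\delta=0$ and
\[h'p=d(up),\qquad eh'=up,\qquad\delta''d=\delta,\qquad p\delta''=\delta e,\qquad\delta''h'=0.\]
We may assume $E=\Lambda^2$, $d=\binom10$ and $e=[0\ 1]$. The first four equations say that $h'=\binom{s}{up}$ with $s\equiv u \pmod p$, and that $\delta''=[\delta\ \omega]$ with $p\omega=\delta$. The last one then gives $0=s\delta+up\omega=2u\delta$, which is impossible since $p$ is odd.
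\end{proof}

\subsection{The completion of a $\tau$-category}

In the rest of this section, $\sD$ is as in Theorem \ref{thm:D}(1) and $\rr=\rad\sD$. We may assume that the objects of $\sD$ are the formal direct sums of a set $Q_0$ of pairwise non-isomorphic indecomposables.

A sink morphism $y\colon B\to C$ satisfies $\rr^{n+1}(-,C)=y\rr^n(-,B)$. So each $\rr^n(-,C)$ is finitely generated, each $(\sD/\rr^n)(-,C)$ has finite length, and $\sD/\rr^n$ is Hom-finite. Put $\hD=\varprojlim\sD/\rr^n$, and let $\hr^n$ be the kernel of $\hD\to\sD/\rr^n$. The Hom-spaces of $\hD$ are linearly compact. We use the following standard property.
\begin{itemize}
\item[(LC)] A continuous linear map $T$ between linearly compact spaces sends closed subspaces to closed subspaces, and open subspaces to open subspaces of the image of $T$.
\end{itemize}
Taking closures gives $\hr^{n+1}(-,C)=y\hr^n(-,B)$, so $\hr^n$ is the $n$-th power of $\hr=\rad\hD$. A right $\tau$-sequence $A\to B\to C$ of $\sD$ gives exact sequences
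\[(\sD/\rr^n)(-,A)\to(\sD/\rr^n)(-,B)\to(\rr/\rr^{n+1})(-,C)\to0\]
with finite dimensional values, and their inverse limit is exact. The same holds on the other side. Hence $\hD$ is a $\tau$-category with the same right and left $\tau$-sequences as $\sD$.

\begin{proposition}\label{prop:complete}
The category $\hD$ has a compatible $k$-linear extriangulated structure in which all defects have finite length.
\end{proposition}

The idea of adding a projective-injective vertex to each mesh is taken from the proof of \cite[Theorem 8.2]{INP}. Here it has to be applied to the actual relations of $\hD$.

\begin{proof}
\emph{Step 1: a presentation of $\hD$.}
For $X,Y\in Q_0$ put $D_X=(\sD/\rr)(X,X)$. Let $\PP$ be the complete path category of the $(D_Y,D_X)$-bimodules $(\rr/\rr^2)(X,Y)$, see \cite[Definition 7.12]{INP}. As $k$ is perfect, the algebras $D_X$ are separable. So we can choose algebra sections $D_X\to\hD(X,X)$, and then bimodule sections $(\rr/\rr^2)(X,Y)\to\hr(X,Y)$. They induce a full continuous functor $\pi\colon\PP\to\hD$ with closed kernel $\cK\subseteq\rad^2\PP$.

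For $X\in Q_0$, lift a sink morphism of $\hD$ to $y_X\colon\theta X\to X$ in $\PP$. It induces an isomorphism $(\sD/\rr)(-,\theta X)\simeq(\rr/\rr^2)(-,X)$ by \cite[Proposition 3.12]{INP}. Passing to associated graded spaces, we see that it induces isomorphisms
\begin{equation}\label{eq:free}
\rad^n\PP(-,\theta X)\simeq\rad^{n+1}\PP(-,X)\qquad(n\geq0).
\end{equation}
Lifts of source morphisms have the dual property. If $X$ is not $\tau$-projective, choose $x_X\colon\tau X\to\theta X$ such that $(\pi x_X,\pi y_X)$ is a $\tau$-sequence, and put $r_X=y_Xx_X$. By \eqref{eq:free} and the exactness of right $\tau$-sequences,
\begin{equation}\label{eq:K}
\cK(-,X)=r_X\PP(-,\tau X)+y_X\cK(-,\theta X),
\end{equation}
where the first summand is omitted if $X$ is $\tau$-projective. The dual formula holds as well. Iterating \eqref{eq:K} shows that $\cK$ is the closure of the ideal generated by the $r_X$.

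\emph{Step 2: normalizing the relations.}
We have $r_X\notin\rad^3\PP$ by \eqref{eq:free}. So for $d\in D_X$, formula \eqref{eq:K} gives a unique $a_X(d)\in D_{\tau X}$ with $dr_X\equiv r_Xa_X(d)$ modulo $\rad^3\PP$. The map $a_X$ is a homomorphism of $k$-algebras, and the dual formula shows that it is bijective. Let $\sum_ie_i\otimes e_i'$ be a separability idempotent of $D_X$. The element $r'=\sum_ie_ir_Xa_X(e_i')$ of $\cK$ is congruent to $r_X$ modulo $\rad^3\PP$, and satisfies $dr'=r'a_X(d)$ for all $d$. Write $r'=y_Xx'$. Then $x'\equiv x_X$ modulo $\rad^2\PP$, and $\pi x'$ factors through $\pi x_X$. So $\pi x'$ and $\pi x_X$ differ by an automorphism of $\tau X$. Replacing $x_X$ by $x'$, we may assume
\[dr_X=r_Xa_X(d)\quad\text{for all }d\in D_X.\]

\emph{Step 3: a strict $\tau$-category.}
For each non-$\tau$-projective $X$, add a vertex $X^+$ with algebra $D_X$. Add one-dimensional bimodules generated by arrows $\alpha_X\colon\tau X\to X^+$ and $\beta_X\colon X^+\to X$, where $d\alpha_X=\alpha_Xa_X(d)$ and $d\beta_X=\beta_Xd$. Let $\PP'$ be the resulting complete path category, and put
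\[x_X'=\tbinom{x_X}{\alpha_X},\qquad y_X'=[y_X\ \beta_X],\qquad r_X'=y_X'x_X'=r_X+\beta_X\alpha_X.\]
Also put $y'_{X^+}=\alpha_X$, and $y'_X=y_X$ if $X$ is $\tau$-projective. All the morphisms $y'$ satisfy the analogue of \eqref{eq:free}. Let $\cK'$ be the closure of the ideal generated by the $r'_X$.

We claim that the analogue of \eqref{eq:K} holds for $\cK'$ at every vertex $X$, with no first summand at the new vertices. Its right-hand side lies in $\cK'$ and is closed by (LC). So it suffices to check that it contains each $ur_Z'v$ with $u\colon Z\to X$. If $u$ is radical, then it factors through $y'_X$. The remaining case is $Z=X$ and $u\in D_X$, where $ur_X'=r_X'a_X(u)$. This proves the claim, and its dual is proved in the same way.

It follows that $\mathscr{A}=\PP'/\cK'$ is a $\tau$-category whose $\tau$-sequences are the $(x_X',y_X')$. Its indecomposable $\tau$-projective (resp.\ $\tau$-injective) objects are those of $\sD$ together with the $X^+$. Since $\cK'$ is closed, $\bigcap_n\rad^n\mathscr{A}=0$. Since $\beta_X\neq0$, Fact \ref{fact:tau}(2) shows that $\mathscr{A}$ is strict. We give $\mathscr{A}$ the exact structure of Fact \ref{fact:tau}(3).

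\emph{Step 4: removing the new vertices.}
Let $\mathcal{B}$ be the ideal of $\mathscr{A}$ generated by the projective-injective objects $X^+$, and let $\cN$ be its closure. By Step 1, $\mathscr{A}/\cN\simeq\PP/\cK\simeq\hD$. For a conflation $A\xrightarrow{x}B\xrightarrow{y}C$ we have
\begin{equation}\label{eq:N}
y\,\cN(-,B)=\cN(-,C),\qquad\cN(B,-)\,x=\cN(A,-).
\end{equation}
Indeed these equalities hold for $\mathcal{B}$, and they pass to closures by (LC). Hence $\cN$ annihilates $\E$ on both sides. So $\E$ induces a functor on $\mathscr{A}/\cN$, which we realize by the images of conflations.

The category $\mathscr{A}/\mathcal{B}$ is extriangulated by \cite[Proposition 3.30]{NP}, and $\cN/\mathcal{B}$ lies in its radical. Thus $\mathscr{A}/\mathcal{B}\to\mathscr{A}/\cN$ is full and reflects isomorphisms. In particular every conflation of $\mathscr{A}/\cN$ lifts to one of $\mathscr{A}/\mathcal{B}$, and (ET1), (ET2), (ET4), (ET4)$^\op$ are inherited. For (ET3), suppose that $bx-x'a\in\cN$, where $x$ and $x'$ are inflations. By \eqref{eq:N} it equals $nx$ with $n\in\cN$, and we apply (ET3) to $(a,b-n)$ before passing to the quotient. The axiom (ET3)$^\op$ is dual. The groups $\E(C,A)$ and the defects have not changed, so the remaining assertions follow.
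\end{proof}

\subsection{Proof of Theorem \ref{thm:D}(1)}

The functor $\sD\to\hD$ reflects isomorphisms, but it need not be full or faithful. We descend along it by approximation, using the following Artin--Rees property.

\begin{lemma}\label{lem:AR}
Let $y\colon B\to C$ be a morphism of $\sD$ such that the cokernel $F$ of $\sD(-,y)$ has finite length. Then $y$ has a weak kernel. For any weak kernel $x\colon A\to B$, there is $\ell$ such that, for all $n\ge0$ and all $W$,
\[\rr^{n+\ell}(W,C)\subseteq y\,\rr^n(W,B),\qquad\{b\in\rr^{n+\ell}(W,B)\mid yb=0\}\subseteq x\,\rr^n(W,A).\]
\end{lemma}

\begin{proof}
Each simple $\sD$-module has a projective resolution whose first three terms are finitely generated. By the Horseshoe Lemma so does $F$, and Schanuel's Lemma gives a weak kernel of $y$. The two inclusions say that the maps
\[\Tor_i^{\sD}(F,\rr^{n+\ell}(W,-))\to\Tor_i^{\sD}(F,\rr^n(W,-))\qquad(i=0,1)\]
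vanish. This condition depends only on $F$. It passes to extensions of modules, the constants $\ell$ being added. For a simple module, it holds with $\ell=1$ by Fact \ref{fact:tau}(1), or directly in the $\tau$-projective case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Give $\hD$ the structure of Proposition \ref{prop:complete}, and pull $\E$ back to $\sD$. Call a complex $A\xrightarrow{x}B\xrightarrow{y}C$ of $\sD$ \emph{admissible for $\delta$} if its image in $\hD$ realizes $\delta$. We show that admissible complexes define an extriangulated structure. Morphisms with a hat belong to $\hD$, and equations involving them are read in $\hD$. Since defects have finite length, each extension is annihilated on both sides by a power of $\hr$.

\emph{Step 1: perturbing conflations.}
Let $(\hat x,\hat y)$ realize $\delta$, and choose $\ell\ge1$ with $\hr^\ell\delta=0=\delta\hr^\ell$. Since $\hr^{\ell+1}(B,C)\subseteq\hat y\,\hr(B,B)$, each morphism close enough to $\hat y$ differs from it by an automorphism of $B$. Moreover, by (LC), $\hat x\,\hr^\ell(A,A)$ is open in $\hat x\,\hD(A,A)$. So each $\hat x'$ which is close enough to $\hat x$ and satisfies $\hat y\hat x'=0$ has the form $\hat x\hat a$, where $\hat a$ is an automorphism with $\hat a\delta=\delta$. By Fact \ref{fact}(4), $(\hat x',\hat y)$ then realizes $\delta$.

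\emph{Step 2: existence of admissible complexes.}
By Step 1, $\delta$ has a realization $(\hat x,y)$ with $y$ in $\sD$. Consider any such realization. From $\delta\hr^\ell=0$ we get $\rr^\ell(-,C)\subseteq y\sD(-,B)+\rr^{\ell+1}(-,C)$, and Nakayama's Lemma gives $\rr^\ell(-,C)\subseteq y\sD(-,B)$. Hence the cokernel of $\sD(-,y)$ has finite length, and each morphism $v$ of $\sD$ with $\delta v=0$ factors through $y$ in $\sD$.

Choose $x_0$ in $\sD$ congruent to $\hat x$ modulo $\hr^{n+\ell}$. Then $yx_0\in\rr^{n+\ell}$, so $yx_0=yx_1$ with $x_1\in\rr^n$. Put $x=x_0-x_1$. For large $n$, Step 1 shows that $(x,y)$ is admissible for $\delta$, and that $x$ differs from $\hat x$ by an automorphism of $A$ in $\hD$.

\emph{Step 3: exactness.}
Let $(x,y)$ be admissible, and let $z$ be a weak kernel of $y$ in $\sD$. Then $z=x\hat v$ for some $\hat v$. If $v$ is close enough to $\hat v$, then Lemma \ref{lem:AR} gives $z-xv=zw$ with $w\in\rr$. So $z=xv(1-w)^{-1}$, and $x$ is a weak kernel of $y$. Dually, $y$ is a weak cokernel of $x$. Thus Lemma \ref{lem:AR} and its dual apply to $(x,y)$. We record one consequence.
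\begin{itemize}
\item[$(*)$] Let $t\colon B\to W$ satisfy $tx=0$ in $\sD$, and let $t=\hat sy$. Then there are morphisms $s$ of $\sD$, arbitrarily close to $\hat s$, with $t=sy$ in $\sD$.
\end{itemize}
Indeed, fix $n$. For $s_0$ close enough to $\hat s$, the dual of Lemma \ref{lem:AR} gives $s_0y-t=s_1y$ with $s_1\in\rr^n$, and we take $s=s_0-s_1$.

\emph{Step 4: the axioms {\rm(ET2)} and {\rm(ET3)}.}
Let $(x,y)$ and $(x',y')$ be admissible for $\delta$ and $\delta'$. Suppose that $a\delta=\delta'c$ with $a,c$ in $\sD$. There is $\hat b$ with $\hat bx=x'a$ and $y'\hat b=cy$. By the first inclusion in Lemma \ref{lem:AR}, there are morphisms $b$ arbitrarily close to $\hat b$ with $y'b=cy$ in $\sD$. Then $y'(bx-x'a)=0$. By the second inclusion, we can arrange that $bx-x'a=x'w$ with $w$ in any prescribed power of $\rr$. By the dual of Step 2, we can thus arrange that $w=w'x$. Now $(a,b-x'w',c)$ is a morphism of complexes in $\sD$.

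If $a$ and $c$ are identities, then the middle morphism is invertible in $\hD$ by Fact \ref{fact}(3), and hence in $\sD$. So the complexes admissible for $\delta$ form a single equivalence class, and they define a realization of $\E$. It is clearly additive, which gives (ET2).

Suppose instead that $bx=x'a$ in $\sD$. There is $\hat c$ with $\hat cy=y'b$ and $a\delta=\delta'\hat c$. By $(*)$, there is $c$ with $cy=y'b$ in $\sD$, so close to $\hat c$ that $\delta'c=\delta'\hat c$. This gives (ET3).

\emph{Step 5: the axiom {\rm(ET4)}.}
Let $A\xrightarrow{f}B\xrightarrow{f'}D$ and $B\xrightarrow{g}C\xrightarrow{g'}F$ be admissible for $\delta$ and $\delta'$. By (ET4) in $\hD$, there are $\delta''\in\E(E,A)$ and morphisms $\hat h,\hat d,\hat e$ such that $(gf,\hat h)$ realizes $\delta''$, the pair $(\hat d,\hat e)$ realizes $f'\delta'$, and
\[\hat df'=\hat hg,\qquad\hat e\hat h=g',\qquad\delta''\hat d=\delta,\qquad f\delta''=\delta'\hat e.\]
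These conditions are preserved when the data are transported along an automorphism of $E$ in $\hD$. By the dual of Step 2, we may therefore assume that $\hat h$ comes from a morphism $h$ of $\sD$ such that $(gf,h)$ is admissible.

We claim that $j=\binom{-g}{f'}$ is a weak kernel of $[h\ \hat d]$ in $\hD$. Suppose $hu+\hat dv=0$. Then $\delta v=\delta''\hat dv=-\delta''hu=0$, so $v=f'w$ for some $w$. Now $h(u+gw)=0$, so $u+gw=gft$ for some $t$. Thus $\binom uv=j(w-ft)$, as claimed.

By $(*)$, there are morphisms $d$ arbitrarily close to $\hat d$ with $df'=hg$ in $\sD$. The morphism $[h\ \hat d]$ is a deflation whose inflation factors through $j$, and $[0\ \ d-\hat d]\,j=0$. Hence $[0\ \ d-\hat d]=\hat n\,[h\ \hat d]$ for some $\hat n$. By (LC), we can take $\hat n\in\hr$ if $d$ is close enough to $\hat d$. The automorphism $1+\hat n$ fixes $h$ and sends $\hat d$ to $d$. So we may also assume $\hat d=d$.

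By Step 2, $[h\ d]$ is the second morphism of an admissible complex. By Steps 2 and 3, the proof of the claim now works in $\sD$, so the first morphism of this complex factors through $j$. As $[g'\ 0]\,j=0$, statement $(*)$ gives morphisms $e$ arbitrarily close to $\hat e$ with $eh=g'$ and $ed=0$ in $\sD$. If $e$ is close enough, then $\delta'e=\delta'\hat e$, and $(d,e)$ is admissible for $f'\delta'$ by the dual of Step 1. This gives (ET4).

The axioms (ET3)$^\op$ and (ET4)$^\op$ are dual. The structure is compatible because the groups $\E(C,A)$ are those of $\hD$. Finally, $\sD$ has sink and source morphisms, so it has almost split extensions by \cite[Lemma 3.2]{INP}. The last assertion of the theorem follows from Corollary \ref{cor:A}.
\end{proof}

\section{Examples}\label{sec:ex}

Let $k$ be a field. The first example lies outside the Hom-reflexive setting.

\begin{example}\label{ex:quantum}
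Let $\Gamma$ be the ring of formal series $\sum a_{ij}x^iy^j$ over $k$ with $yx=qxy$, where $q\in k^\times$ is not a root of unity. The Koszul complex $\Gamma\to\Gamma^2\to\Gamma$ makes $\sC=\proj\Gamma$ a strict $\tau$-category. Give it the exact structure of Fact \ref{fact:tau}(3). By Example \ref{ex:predual} and Corollary \ref{cor:A}, it has an ARS duality over $k$. Each $\Gamma/\rad^n\Gamma$ is a defect, so $\uC=\sC$.

The centre of $\Gamma$ is $k$. So over any base ring, $\Gamma$ is an infinite direct sum $\bigoplus V_i$ of non-zero submodules. Such a module is not reflexive, since there is a non-zero map $\prod\Dd V_i\to J$ which vanishes on $\bigoplus\Dd V_i$.
\end{example}

Both preduals are needed in Theorem \ref{thm:A}.

\begin{example}\label{ex:VW}
Let $V=k[t]_{(t)}$ and $W=k[[t]]$. Let $\sC$ be the Krull--Schmidt category with two indecomposables $A$, $C$ and
\[\End(A)=V,\qquad\End(C)=W,\qquad\sC(A,C)=W,\qquad\sC(C,A)=0,\]
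where composition is multiplication. Let $u\colon A\to C$ correspond to $1$. Since $V+t^nW=W$ and $V\cap t^nW=t^nV$, the complexes
\[A\xrightarrow{\binom{t^n}{u}}A\oplus C\xrightarrow{[-u\ \ t^n]}C\]
are kernel-cokernel pairs. Their cokernel functors are $W/t^nW$, supported at $C$, and $V/t^nV$, supported at $A$. For $n=1$ we get a left and right $\tau$-sequence. Also $t\colon A\to A$ is a monic sink morphism, and $t\colon C\to C$ is an epic source morphism. So $\sC$ is a strict $\tau$-category.

By Fact \ref{fact:tau}(3), $\sC$ is an exact category with almost split sequences, in which $A$ is projective, $C$ is injective, and all the above complexes are conflations. Hence $\uC\simeq\proj W$ and $\oC\simeq\proj V$. The first category has a predual over $k$. But the two are not equivalent, so $\sC$ has no ARS duality over any base ring.
\end{example}

The remaining Krull--Schmidt assumptions cannot be omitted either.

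\begin{example}
(1) In $\prod_{n\in\mathbb{N}}\mathrm{D^b}(\fmod k)$, let $\sC$ consist of the objects $X=(U_n\oplus V_n[1])_n$, where $U_n,V_n\in\fmod k$ and almost all $U_n$ vanish. It is extension-closed and idempotent complete, and $\E(X,X')=\bigoplus_n\Hom_k(V_n,U'_n)$ is finite dimensional. The objects with local endomorphism ring are $k$ and $k[1]$ placed at a single index, so $\sC$ has almost split extensions. Both $\uC\simeq\prod_n\fmod k$ and $\oC\simeq\bigoplus_n\fmod k$ have preduals, but they are not equivalent. So Theorem \ref{thm:A} fails if $\sC$ is not stably Krull--Schmidt.

(2) The objects $(k\oplus k[1])^n$ form an extension-closed subcategory of $\mathrm{D^b}(\fmod k)$. Both stable categories are equivalent to $\fmod k$. The only projective object is $0$, and $0\to X$ is not a deflation for $X\neq0$. So condition (4) of Theorem \ref{thm:B} can fail when $\sC$ is only stably Krull--Schmidt.
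\end{example}

Finally, the duality in Theorem \ref{thm:C} cannot be replaced by almost split extensions.

\begin{example}\label{ex:Cohn}
By \cite[Section 5.9]{C}, there are division rings $L\subseteq K$ such that $K$ has finite right dimension and infinite left dimension over $L$. Let $\mathscr{H}$ be the hereditary length category of $L$-linear maps $X\to Y$, where $X$ is a finite dimensional right $K$-space and $Y$ is a finite dimensional right $L$-space. Consider the projective objects $U=(0\to L)$ and $P=(K\xrightarrow{1}K)$, the injective object $S=(K\to0)$, and the quotient $\pi\colon P\to Q=P/U$. Then
\[\End(P)=K,\qquad\End(Q)=L,\qquad\Hom(P,Q)={}_LK_K,\qquad\Hom(Q,P)=0.\]
In the Krull--Schmidt category $\mathrm{D^b}(\mathscr{H})$, the inclusion $U\to P$ is left almost split, and the projection $P\to S$ annihilates all non-retractions to $P$. By \cite[Theorem 2.9]{INP}, there are almost split extensions ending at $Q$ and at $P$.

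Let $\sC$ be $\mathrm{D^b}(\mathscr{H})$ with the relative structure given by the extensions $\delta$ such that $\delta^*$ vanishes on all indecomposables other than $P$ and $Q$ \cite[Definition-Proposition 5.6]{INP}. It contains these two almost split extensions, and $P$ and $Q$ are its only non-projective indecomposables. Let $B$ be indecomposable and non-injective in $\sC$. Any non-zero element of $\E(P,B)$ satisfies (S2). If there is none, then $\E(Q,B)\neq0$, and its non-zero elements satisfy (S2). So $\sC$ has almost split extensions by Lemma \ref{lem:as}(3).

Let $y$ be a non-split deflation onto $P$. If $\pi\in\mathcal{P}$, then $\pi=\pi ys$ for some $s$, because $\pi y$ is a deflation. Then $ys$ is a non-zero element of $\End(P)=K$ and $y$ splits, a contradiction. So $\pi\notin\mathcal{P}$, and $\uC(P,Q)={}_LK_K$. This is not finitely generated over $\End(Q)=L$. Since $P$ has no non-zero radical endomorphisms, it has no left almost split morphism in $\uC$. Thus $\uC$ is not a $\tau$-category.
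\end{example}

\end{document}
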